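\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Distance functions and an $L$-infinity variational problem:\\ proofs by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the functional $\calJ(u)=\norm{\nabla u}_\infty$ with zero boundary values on a bounded domain. Bungert, Korolev and Burger showed that, up to scaling, the distance function to the boundary is its only ground state, its only non-negative eigenfunction, and the asymptotic profile of its gradient flow for non-negative data. We derive all three statements from two elementary properties of Lipschitz functions, without viscosity solutions and without the abstract theory of asymptotic profiles. The new step is that the solution of the flow, divided by its Lipschitz constant, increases in time. This also improves the convergence from $L^2$ to monotone and uniform convergence.

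Similar comparisons give their explicit solution of the flow, now on every bounded domain, their description of extreme points, and the corresponding results on graphs.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The distance function as a nonlinear eigenfunction}

A convex one-homogeneous functional on a Hilbert space can be studied through the minimizers of its Rayleigh quotient, the eigenfunctions of its subdifferential, and the shape of its gradient flow just before extinction. For the Lipschitz constant $\calJ$ on a bounded domain $\Omega$, the main result of Bungert, Korolev and Burger \cite{BKB} is that all three lead to the distance function $d=\dist(\cdot,\partial\Omega)$.
\begin{itemize}
\item[(A)] For $1\le p<\infty$, every minimizer of $\calJ(u)/\norm{u}_p$ is a multiple of $d$ \cite[Thm.~2.1]{BKB}.
\item[(B)] Every non-negative eigenfunction of $\partial\calJ$ is a multiple of $d$ \cite[Prop.~2.14]{BKB}.
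\item[(C)] For non-negative data, the normalized gradient flow converges in $L^2(\Omega)$ to a multiple of $d$ at the extinction time \cite[Thm.~2.15]{BKB}.
\end{itemize}
In \cite{BKB}, statements (A) and (B) rest on Zagatti's theory of maximal solutions of the eikonal equation \cite{Zag}. Statement (C) is deduced from them and from two theorems of \cite{BB}. Behind these theorems lie a dissipation identity for rescaled solutions, the decay of the Rayleigh quotient, the extraction of a subsequence converging to an eigenfunction, and a uniqueness criterion for profiles.

We give a short proof of (A)--(C) that uses none of this. Besides elementary analysis, it needs only the classical theorem of Brezis which provides the gradient flow in the first place.

\subsection{Earlier work and sources of the arguments}

The bound $|u|\le\calJ(u)d$ is classical, see \cite{JLM} and \cite[Prop.~3.1]{BK}, and it appears in Section~3 of \cite{BKB}. The optimal constant $1/\norm{d}_p$ in (A) also arises as a limit of Poincar\'e--Sobolev constants, see \cite{BPZ} and the references there. Our three-line proof of (A) is the equality case of this bound. It removes the need for \cite{Zag}, but we regard it as folklore and claim no novelty for it. For (B) we keep the idea of \cite{BKB} to test the eigenvalue equation with $d$.

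What is new, to our knowledge, is the proof of (C), which is the only part with a long proof in the literature. We show that $u(t)/\calJ(u(t))$ increases, so that it converges without any passage to subsequences. We then identify the limit directly, without first showing that it is an eigenfunction. The idea comes from sandpiles. As a function of $1/\calJ(u(t))$, this quotient formally solves the collapsing sandpile equation of Evans, Feldman and Gariepy \cite{EFG}. For sandpile models, comparison by testing with a maximum and monotonicity in time are well known \cite{AEW,Pri,CCS}. Bounding the time to extinction from both sides, as we do in \eqref{eq:sandwich}, is also a known device \cite{BBCN,BB}. No result of these papers is used below.

\subsection{Set-up and outline}

Let $\Omega\subset\R^n$ be open, bounded and connected, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\Omega)$. As in \cite{BKB}, $W^{1,\infty}_0(\Omega)$ is the space of Lipschitz functions on $\overline\Omega$ that vanish on $\partial\Omega$. We put $\calJ(u)=\norm{\nabla u}_\infty$ on this space and $\calJ=+\infty$ on the rest of $L^2(\Omega)$.

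\begin{rem}\label{rem:lip}
The number $\calJ(u)$ is the Lipschitz constant of $u$, whatever the shape of $\Omega$. Indeed, mollification gives $|u(x)-u(y)|\le\calJ(u)|x-y|$ if the open segment from $x$ to $y$ lies in $\Omega$. If the segment meets $\partial\Omega$, add these estimates for the piece before its first boundary point and the piece after its last one. The reverse inequality is clear.
\end{rem}

The two properties on which everything rests are
\begin{align}
|u|&\le\calJ(u)\,d,\label{eq:bound}\\
\calJ(\max(u,v))&\le\max(\calJ(u),\calJ(v)),\label{eq:max}
\end{align}
for $u,v\in W^{1,\infty}_0(\Omega)$. For \eqref{eq:bound}, compare $u(x)$ with the value zero at a nearest boundary point. Inequality \eqref{eq:max} says that the maximum of two $L$-Lipschitz functions is $L$-Lipschitz. Since $d$ is $1$-Lipschitz and positive in $\Omega$, \eqref{eq:bound} also gives $\calJ(d)=1$.

Section~\ref{sec:spectral} contains the complete proof of (A)--(C), and a reader interested only in the main result can stop there. Sections~\ref{sec:explicit}, \ref{sec:extreme} and~\ref{sec:graphs} treat the remaining theorems of \cite{BKB}, which concern explicit solutions, extreme points and graphs. We cite \cite{BKB} by the numbering of its arXiv version.

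\section{Spectral properties}\label{sec:spectral}

\subsection{Ground states}

\begin{thm}[Ground states]\label{thm:ground}
Let $1\le p<\infty$. The minimizers of $\calJ(u)/\norm{u}_p$ over $W^{1,\infty}_0(\Omega)\setminus\{0\}$ are exactly the non-zero multiples of $d$.
\end{thm}

\begin{proof}
Scale so that $\calJ(u)=1$. By \eqref{eq:bound} we have $\norm{u}_p\le\norm{d}_p$, and by continuity equality holds only if $|u|=d$ everywhere. In that case $u/d$ is a continuous function from the connected set $\Omega$ to $\{-1,1\}$, so $u=d$ or $u=-d$. Both attain equality.
\end{proof}

\subsection{Eigenfunctions}

Since $\calJ$ is convex and one-homogeneous, $\zeta\in\partial\calJ(u)$ means that
\begin{equation}\label{eq:subdiff}
\langle\zeta,u\rangle=\calJ(u)\qquad\text{and}\qquad\langle\zeta,v\rangle\le\calJ(v)\quad\text{for all }v\in L^2(\Omega).
\end{equation}
An eigenfunction is a function $u\ne0$ with $\lambda u\in\partial\calJ(u)$ for some $\lambda>0$. The following test recognizes $d$ both as an eigenfunction and as a limit of the flow.

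\begin{lemma}[Rigidity]\label{lem:rigid}
If $w\ge0$, $w\neq0$, $\calJ(w)\le1$ and $\langle w,d\rangle\le\norm{w}_2^2$, then $w=d$.
\end{lemma}

\begin{proof}
The continuous function $w(d-w)$ is non-negative by \eqref{eq:bound} and has non-positive integral, so it vanishes. Thus $w/d$ is a continuous function from $\Omega$ to $\{0,1\}$. It is constant, and it is not zero.
\end{proof}

\begin{prop}[Non-negative eigenfunctions]\label{prop:eigen}
The non-negative eigenfunctions of $\partial\calJ$ are exactly the positive multiples of $d$.
\end{prop}

\begin{proof}
If $u\ge0$ is an eigenfunction and $w=u/\calJ(u)$, then \eqref{eq:subdiff} gives $\lambda\langle u,d\rangle\le1=\lambda\langle u,w\rangle$. Hence $\langle w,d\rangle\le\norm{w}_2^2$, and $w=d$ by Lemma~\ref{lem:rigid}. Conversely, $d/\norm{d}_2^2\in\partial\calJ(cd)$ for all $c>0$, by \eqref{eq:bound} and \eqref{eq:subdiff}.
\end{proof}

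\subsection{Asymptotic profiles}

The functional $\calJ$ is convex and has dense domain. It is lower semicontinuous, since an equi-Lipschitz sequence that converges in $L^2(\Omega)$ converges uniformly. For such functionals, Brezis' theorem \cite[Thms.~3.1 and~3.2]{Bre} states the following. For each $f\in L^2(\Omega)$ there is a unique $u\in C([0,\infty);L^2(\Omega))$, locally Lipschitz on $(0,\infty)$, with
\begin{equation}\label{eq:flow}
u(0)=f,\qquad \zeta(t):=-u'(t)\in\partial\calJ(u(t))\quad\text{for a.e. }t>0.
\end{equation}
Moreover, $L(t):=\calJ(u(t))$ is finite and non-increasing on $(0,\infty)$.

The key observation is that the solution cannot cross a barrier that is no steeper than the solution itself.

\begin{lemma}[Barriers]\label{lem:barrier}
Let $0\le s<t$. If $b\le u(s)$ and $\calJ(b)\le L(t)$, then $b\le u(t)$.
\end{lemma}

\begin{proof}
We have $(b-u)_+=\max(b,u)-u$, and $\calJ(b)\le\calJ(u(\tau))$ for $s<\tau<t$. So \eqref{eq:subdiff} and \eqref{eq:max} give, for a.e.\ such $\tau$,
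\[
\frac{\mathrm d}{\mathrm d\tau}\frac12\norm{(b-u)_+}_2^2
=\langle\zeta,\max(b,u)-u\rangle
\le\calJ(\max(b,u))-\calJ(u)\le0 .
\]
Since $(b-u)_+$ vanishes at time $s$, it vanishes at time $t$.
\end{proof}

\begin{thm}[Asymptotic profiles]\label{thm:profile}
Let $u$ solve \eqref{eq:flow} with $f\ge0$, $f\ne0$. Then the extinction time $T:=\sup\{t: u(t)\ne0\}$ is positive and finite, and $u(t)/L(t)$ increases uniformly to $d$ as $t\nearrow T$. In particular, $u(t)/\norm{u(t)}_2\to d/\norm{d}_2$ uniformly and in $L^2(\Omega)$.
\end{thm}

\begin{proof}
Continuity of $u$ gives $T>0$. Since $L$ is non-increasing, it is positive on $(0,T)$, and there we put $w(t)=u(t)/L(t)$.

\emph{Step 1: convergence.} The barrier $b=0$ shows that $u\ge0$. For $0<s<t<T$, the barrier $b=L(t)w(s)\le u(s)$ then shows that $w(s)\le w(t)$. Hence the $1$-Lipschitz functions $w(t)\le d$ increase to a function $w_*\ge0$ with $w_*\ne0$ and $\calJ(w_*)\le1$. The convergence is uniform by Dini's theorem.

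\emph{Step 2: the limit.} By \eqref{eq:subdiff}, for a.e.\ $t\in(0,T)$,
\[
\ddt\langle u,d\rangle=-\langle\zeta,d\rangle\ge-1,
\qquad
\ddt\norm{u}_2=-\frac{\langle\zeta,u\rangle}{\norm{u}_2}=-\frac1{\norm{w(t)}_2}\le-\frac1{\norm{w_*}_2}.
\]
The second inequality forces $T<\infty$, and $u(T)=0$ by continuity. Integrating both inequalities from $t$ to $T$ gives
\begin{equation}\label{eq:sandwich}
\langle u(t),d\rangle\le T-t\le\norm{w_*}_2\norm{u(t)}_2 .
\end{equation}
Divide by $L(t)$ and let $t\nearrow T$. This yields $\langle w_*,d\rangle\le\norm{w_*}_2^2$, so $w_*=d$ by Lemma~\ref{lem:rigid}.
\end{proof}

This completes the proof of (A)--(C). The same estimates also determine the amplitude of the solution.

\begin{cor}[Behaviour near extinction]\label{cor:exact}
In Theorem~\ref{thm:profile} we have $u(t)/(T-t)\to d/\norm{d}_2^2$ uniformly. If $f\ge cd$ for some $c>0$, then $u(t)=(T-t)\,d/\norm{d}_2^2$ for all $t<T$ close to $T$.
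\end{cor}

\begin{proof}
By \eqref{eq:sandwich}, $(T-t)/L(t)\to\norm{d}_2^2$. This gives the first claim and shows that $L(t)\to0$. Once $L(t)\le c$, the barrier $b=L(t)d\le f$ and \eqref{eq:bound} give $u(t)=L(t)d$. Both outer terms of \eqref{eq:sandwich} then equal $L(t)\norm{d}_2^2$.
\end{proof}

\section{Explicit solutions for constant data}\label{sec:explicit}

Let $r=\max d$ and $f\equiv r$. Theorems~3.6 and~3.11 of \cite{BKB} give an explicit solution of the flow and of the associated variational problem. They assume a perimeter bound for the sets $\{d\ge\tau\}$, which serves to solve a singular differential equation. We avoid this assumption by writing down the inverse of the solution of that equation.

For $\gamma>0$ put $I(\gamma)=\int_{\{d<r\gamma\}}d^2\dx$. By Tonelli's theorem,
\begin{equation}\label{eq:theta}
\theta(\gamma):=\int_\Omega\Big(r-\frac d\gamma\Big)_+d\dx=\int_0^\gamma\frac{I(\sigma)}{\sigma^2}\,\mathrm d\sigma .
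\end{equation}
The function $I$ is positive. It is continuous because $|\nabla d|=1$ a.e., so that level sets of $d$ are null sets. Hence $\theta$ is an increasing $C^1$-diffeomorphism from $(0,\infty)$ onto $(0,T)$, where $T:=r\norm{d}_1$. Its inverse $g$ solves $g'=g^2/I(g)$ with $g(0+)=0$. Put $t_*=\theta(1)$. For $\gamma\ge1$ we have $\theta(\gamma)=T-\norm{d}_2^2/\gamma$, and in particular $T=t_*+\norm{d}_2^2$.

\begin{thm}[Explicit solution]\label{thm:explicit}
On every bounded domain, the solution of \eqref{eq:flow} with $f\equiv r$ is
\[
u(t)=\begin{cases}
\min\big(d/g(t),r\big),&0<t<t_*,\\
(T-t)_+\,d/\norm{d}_2^2,&t\ge t_*.
\end{cases}
\]
For each $t>0$, $u(t)$ is also the unique minimizer of $v\mapsto\frac12\norm{v-f}_2^2+t\calJ(v)$.
\end{thm}

\begin{proof}
Let $u$ be given by this formula, with $u(0)=f$. Then $u(t)=\min(\ell(t)d,r)$ for $t>0$, where $\ell=1/g$ on $(0,T)$ and $\ell=0$ on $[T,\infty)$. Thus $u$ is non-increasing in $t$, continuous into $L^2(\Omega)$, and locally Lipschitz on $(0,\infty)$. By \eqref{eq:theta}, $\langle f-u(t),d\rangle=t$ for $0\le t\le T$.

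For $0\le s<t\le T$ let $\eta=(u(s)-u(t))/(t-s)$. Then $\eta\ge0$ and $\langle\eta,d\rangle=1$, so $\langle\eta,v\rangle\le\calJ(v)$ for all $v$ by \eqref{eq:bound}. Wherever $\eta>0$ we have $u(t)<r$ and hence $u(t)=\ell(t)d$. Therefore $\langle\eta,u(t)\rangle=\ell(t)\ge\calJ(u(t))$, and $\eta\in\partial\calJ(u(t))$ by \eqref{eq:subdiff}.

Since $\partial\calJ(u(t))$ is closed, letting $s\nearrow t$ gives \eqref{eq:flow} for a.e.\ $t<T$. Taking $s=0$ gives the optimality condition of the strictly convex variational problem. For $t>T$ both claims follow because the convex set $\partial\calJ(0)$ contains $0$ and $f/T$, hence also $f/t$.
\end{proof}

\section{Extreme points}\label{sec:extreme}

Let $B=\{u:\calJ(u)\le1\}$ and fix $u\in B$. For $x,y\in\overline\Omega$ define the slack $\delta(x,y)=|x-y|-|u(x)-u(y)|\ge0$, and put
\[
e(x)=\inf\Big\{\sum_{i=1}^m\delta(x_{i-1},x_i)\ :\ m\geq0,\ x_i\in\overline\Omega,\ x_0\in\partial\Omega,\ x_m=x\Big\}.
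\]
This is the quantity $\inf_{z\in\partial\Omega}\eps^u_{x,z}$ of \cite[Thm.~4.1]{BKB}. The criterion below and the idea of perturbing by $e$ are due to Farmer \cite{Far}, who treats a single base point. The proof is short because $e$ is the distance to the boundary measured with $\delta$, so it is maximal in the same way as $d$.

\begin{thm}[Extreme points]\label{thm:extreme}
A function $u\in B$ is an extreme point of $B$ if and only if $e=0$ almost everywhere.
\end{thm}

\begin{proof}
The function $u$ is extreme if and only if $u\pm h\in B$ implies $h=0$. Since $\max(|a+b|,|a-b|)=|a|+|b|$ for real $a,b$, the condition $u\pm h\in B$ is equivalent to
\begin{equation}\label{eq:h}
h=0\text{ on }\partial\Omega,\qquad|h(x)-h(y)|\le\delta(x,y)\quad\text{for all }x,y\in\overline\Omega.
\end{equation}
Summing along chains shows that every such $h$ satisfies $|h|\le e$. Extending chains by one point shows that $h=e$ satisfies \eqref{eq:h}. Hence $u$ is extreme if and only if $e\equiv0$. As $e$ is continuous by \eqref{eq:h}, this is the stated condition.
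\end{proof}

\section{Finite weighted graphs}\label{sec:graphs}

Let $V$ be the vertex set of a finite connected graph with symmetric edge weights $\omega>0$, and let $\emptyset\ne\Gamma\subsetneq V$. On the Euclidean space of functions on $V$ that vanish on $\Gamma$, consider
\[
\calJ_\omega(u)=\max_{x\sim y}\omega(x,y)^{1/2}|u(x)-u(y)|.
\]
This is the Lipschitz constant for the path metric with edge lengths $\omega^{-1/2}$. If $d$ denotes the distance to $\Gamma$ in this metric, then \eqref{eq:bound} and \eqref{eq:max} hold for $\calJ_\omega$. Only the arguments that use connectedness of $\Omega$ are lost.

\begin{thm}[Graphs]\label{thm:graphs}
The following statements hold.
\begin{enumerate}
\item A function $u$ with $\calJ_\omega(u)=1$ minimizes $\calJ_\omega(u)/\norm{u}_2$ if and only if $|u|=d$.
\item If $f>0$ on $V\setminus\Gamma$, the gradient flow of $\calJ_\omega$ has a finite extinction time $T$, and it equals $(T-t)\,d/\norm{d}_2^2$ for all $t<T$ close to $T$.
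\item A function $u$ with $\calJ_\omega(u)\le1$ is an extreme point of $\{\calJ_\omega\le1\}$ if and only if every vertex is joined to $\Gamma$ by a path on whose edges $\omega(x,y)^{1/2}|u(x)-u(y)|=1$.
\end{enumerate}
\end{thm}

\begin{proof}
The first claim is the equality case of \eqref{eq:bound}.

For the second, Lemma~\ref{lem:barrier} and the proof of Theorem~\ref{thm:profile} up to \eqref{eq:sandwich} apply unchanged. In particular $L(t)=\norm{u(t)}_2/\norm{w(t)}_2\to0$. As $V$ is finite, $f\ge L(t)d$ for $t$ near $T$, and this barrier gives $u(t)=L(t)d$. Hence $w_*=d$, and \eqref{eq:sandwich} gives $L(t)=(T-t)/\norm{d}_2^2$.

For the third, repeat the proof of Theorem~\ref{thm:extreme} with chains along edges and the slack $\delta(x,y)=\omega(x,y)^{-1/2}-|u(x)-u(y)|$. The infimum defining $e$ is attained, since it suffices to consider the finitely many paths without repeated vertices.
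\end{proof}

The third claim is \cite[Thm.~5.10]{BKB}. The first is \cite[Thm.~5.1]{BKB}, except that uniqueness is asserted there up to one global sign. That holds only for suitable graphs, as the following example shows.

\begin{example}[A ground state that changes sign]
Take the path $x_0\sim x_1\sim x_2\sim x_3$ with weights $1,\frac14,1$ and $\Gamma=\{x_0,x_3\}$. Then $d=(0,1,1,0)$. The function $u=(0,1,-1,0)$ satisfies $\calJ_\omega(u)=1$ and $|u|=d$, so it is a ground state as well.
\end{example}

\end{document}
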